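\documentclass[11pt]{llncs}

\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{boxedminipage}

\makeatletter\renewcommand\subparagraph{\@startsection{subparagraph}{5}{0ex} {3.25ex \@plus1ex \@minus .2ex} {-1em} {\normalfont\normalsize\bfseries}}\makeatother

\newcommand{\cdle}{{\sc CDLE}}
\newcommand{\cble}{{\sc CBLE}}
\renewcommand{\P}{{\sf P}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\FPT}{{\sf FPT}}
\newcommand{\W}{{\sf W[1]}}

\title{Editing to Connected Graphs with Degree Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Suppose that every vertex of a graph has a list of admissible degrees. We study
whether a connected graph with admissible degrees can be reached by~$k$ edge
additions and deletions. This problem was known to be fixed-parameter tractable
for parity lists and for one-element lists, but it was open for intervals, even
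of bounded size. Call a list \emph{smooth} if its consecutive members differ by
at most~2; this is the condition in Cornu\'ejols' theorem on general factors. We
prove that
\begin{itemize}
\item the problem is fixed-parameter tractable in~$k$ for all smooth lists, even
with separate budgets for the two operations and arbitrary deletion costs;
\item it becomes \W-hard, already without additions, if parity lists are allowed
together with any one list whose positive members do not form a smooth set.
\end{itemize}
The same dichotomy holds for digraphs with lists of admissible degree balances,
with one-element lists in place of parity lists. We also show that costs on
additions cannot be allowed: although {\sc Eulerian Editing} is polynomial-time
solvable, it is \W-hard when some additions are forbidden.
\end{abstract}

\section{Introduction}\label{sec:intro}

Degree constraints form one of the few settings in which graph modification has
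a general theory. In the {\sc General Factor} problem of Lov\'asz~\cite{Lovasz72},
every vertex has a list of admissible degrees, and we must delete edges so that
all degrees become admissible. We call a set of integers \emph{smooth} if any two
consecutive members differ by at most~2. Intervals and parity classes are smooth,
and so are irregular sets such as $\{1,3,4,6\}$. Cornu\'ejols~\cite{Cornuejols88}
proved that {\sc General Factor} is polynomial-time solvable for smooth lists,
whereas it is \NP-complete in general. Mathieson and Szeider~\cite{MathiesonS12}
studied editing to degree lists with the number~$k$ of operations as a parameter.

No such theory has been available when the resulting graph must also be
connected. Here the list $\{2\}$ already expresses {\sc Hamiltonicity}, so the
natural goal is fixed-parameter tractability. This goal has been reached for two
kinds of lists.

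The first kind are parity lists, which arise from Eulerian graphs. Boesch et
al.~\cite{BoeschST77} solved {\sc Eulerian Completion} in polynomial time.
Dabrowski, Golovach, van 't Hof and Paulusma~\cite{DGHP16} did the same for
{\sc Eulerian Editing}, for arbitrary prescribed parities, and for digraphs with
prescribed degree balances. {\sc Eulerian Edge Deletion} is
\NP-complete~\cite{CaiY11}. Cygan et al.~\cite{CyganMPPS14} proved that it is
fixed-parameter tractable for graphs and digraphs, and Goyal et
al.~\cite{GoyalMPPS18} gave single-exponential algorithms.

The second kind are one-element lists. Golovach~\cite{Golovach17} proved
fixed-parameter tractability in~$k$ plus the largest prescribed degree, and Fomin,
Golovach, Panolan and Saurabh~\cite{FominGPS19} did so in~$k$ alone. In their
survey of edge modification, Crespelle, Drange, Fomin and
Golovach~\cite{CrespelleDFG23} ask what happens for more general lists. They point
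out that the question is open even for intervals of bounded size.

\subparagraph{Our Contribution}
We answer this question and show that Cornu\'ejols' condition also governs the
parameterized complexity of connected editing. We consider the following problem.
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\begin{tabular}{rp{.76\textwidth}}
\cdle: & \textsc{Connected Degree List Editing}\\
\textit{~~~~Instance:} & A graph $G$, a list $L(v)$ for each vertex~$v$, costs
$c\colon E(G)\to\mathbb{N}$, and integers $k_a$ and $k_d$.\\
\textit{Task:} & Find a set $A$ of at most $k_a$ non-edges and a set $D$ of at
most~$k_d$ edges such that $H=G+A-D$ is connected, $d_H(v)\in L(v)$ for each~$v$,
and $c(D)$ is minimum, or report that no such sets exist.
\end{tabular}
\end{boxedminipage}
\end{center}
The parameter is $k=k_a+k_d$. Completion and deletion are the cases $k_d=0$ and
$k_a=0$. Editing with one common budget is solved by trying all ways of splitting
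that budget. The directed variant, \textsc{Connected Balance List Editing}
(\cble), is defined in the same way, except that $G$ is a digraph, $H$ must be
weakly connected, and we require $d^+_H(v)-d^-_H(v)\in L(v)$.

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that \cdle{} and \cble{} can be solved
deterministically in time $f(k+r)\cdot N^{O(1)}$, where $N$ is the size of the
input and $r$ is the number of vertices whose list is not smooth.
\end{theorem}

The case $r=0$ includes intervals of any size, as well as any mixture of smooth
lists. Our function~$f$ is a tower of exponentials, so the algorithms cited above
remain much faster in their special cases. A small change to the proof handles
arbitrary lists of small numbers.

\begin{theorem}\label{thm:bounded}
\cdle{} is fixed-parameter tractable in $k+d$ if all lists are subsets of
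$\{0,\ldots,d\}$.
\end{theorem}

In Section~\ref{sec:hard} we show that Theorem~\ref{thm:main} is best possible in
two respects. First, smoothness is the exact boundary for every family of lists
that contains the lists studied in~\cite{DGHP16} (Theorem~\ref{thm:dichotomy}).
Second, additions cannot be given costs, even when the target is an Eulerian graph
(Theorem~\ref{thm:restricted}). Vertex deletions cannot be allowed either, by the
\W-hardness results in~\cite{CaiY11,CyganMPPS14,DGHP16}. Table~\ref{t-results}
summarizes the undirected results.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|l|l}
Lists & Operations & Complexity\\ \hline
parity & addition, or both (common budget) & \P~\cite{BoeschST77,DGHP16}\\
parity & deletion & \FPT~\cite{CyganMPPS14,GoyalMPPS18}\\
one-element & both (common budget) & \FPT~\cite{FominGPS19}\\
smooth & either or both & \FPT\\
subsets of $\{0,\ldots,d\}$ & either or both & \FPT{} in $k+d$\\
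parity and one non-smooth & deletion & \W-hard\\
even numbers & both, some additions forbidden & \W-hard
\end{tabular}
\end{center}
\caption{The complexity of \cdle. The parameter is $k$ unless stated otherwise,
and entries without a reference are proved here. In the sixth row, the non-smooth
list must remain non-smooth when $0$ is removed from it.}
\label{t-results}
\end{table}

We briefly describe the obstacle and how we overcome it. With one-element lists, a
vertex of correct degree that loses an edge must also gain one. With more general
lists, the deletions may cut off a part of the graph that is then reattached by
unrelated edits. This couples different parts of the solution, and such coupling
can encode {\sc Clique}, as Theorem~\ref{thm:restricted} shows. We prove that,
when additions are unrestricted, an optimal solution can be taken apart into
\emph{units} whose interactions form a graph of treewidth at most~2. The units may
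then be placed at different locations. The key point is Lemma~\ref{l-connected}:
wherever a unit is absent, the edges that it would have deleted supply the
connectivity that its additions would have supplied.

The other ingredients are known. We use colour-coding~\cite{AlonYZ95} and random
separation~\cite{CaiCC06}. We reduce to graphs without balanced small cuts by the
recursive understanding technique of Kawarabayashi and
Thorup~\cite{KawarabayashiT11} and Chitnis et al.~\cite{ChitnisCHPP16}. The
exchange step in Lemma~\ref{l-tw} is in the spirit of the alternating-trail
arguments for general factors~\cite{Cornuejols88}.

\section{Preliminaries}\label{sec:prelim}

Graphs and digraphs are finite and have no loops or multiple edges; a digraph may
contain two opposite arcs. We treat both cases together. In a digraph, ``edge''
means arc and ``pair'' means ordered pair. Paths, components, neighbours and cuts
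ignore directions. The \emph{balance} of a vertex~$v$ is $d^+(v)-d^-(v)$. We write
$n=|V(G)|$, and $\partial(X)$ for the set of edges with exactly one end in
$X\subseteq V(G)$. Lists are given explicitly, restricted to the values between
$-(n-1)$ and $n-1$. This restriction preserves smoothness.

The following lemma is obtained by composing the members of a perfect hash
family~\cite{AlonYZ95} with all maps from their range to~$\Sigma$.

\begin{lemma}[\cite{AlonYZ95}]\label{l-hash}
Given finite sets $\Omega$ and $\Sigma$ and an integer $s$, one can construct, in
time $(2|\Sigma|)^{O(s)}|\Omega|^{O(1)}$, a family of maps $\Omega\to\Sigma$ such
that every map from a set of at most $s$ elements of $\Omega$ to $\Sigma$ extends
to a member of the family.
\end{lemma}

Consider a system of variables with explicitly given domains, and with constraints
and additive costs that each involve at most two variables. Its \emph{constraint
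graph} joins two variables if they share a constraint or a cost term. We use the
following standard dynamic programming result.

\begin{lemma}[\cite{BerteleB72}]\label{l-csp}
If the constraint graph has treewidth at most~$2$, then a satisfying assignment of
minimum cost (if one exists) can be found in polynomial time.
\end{lemma}

We say that $G$ is \emph{$(q,k)$-unbreakable} if, for every set $F$ of at most $k$
edges, $G-F$ has at most one component with more than $q$ vertices. This is a
variant of a notion from~\cite{ChitnisCHPP16}, so we include a proof of the next
lemma.

\begin{lemma}\label{l-find}
If $n>q$, then in time $2^{O(q+k)}n^{O(1)}$ one can find a set $X\subseteq V(G)$
such that $|X|>q$, $|\partial(X)|\leq 2k$ and $G[X]$ is $(q,k)$-unbreakable.
\end{lemma}

\begin{proof}
We first explain how to test unbreakability. Apply Lemma~\ref{l-hash} to the edge
set, with two colours and $s=2q+k$. For each colouring, consider every two
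components of the subgraph of the first colour that both have more than $q$
vertices, and compute a minimum edge cut between them. A cut of size at most $k$
violates unbreakability. Conversely, suppose that $F$ violates unbreakability.
Some colouring gives the second colour to $F$, and the first colour to two trees
with $q$ edges that lie in different components of $G-F$. For this colouring a cut
of size at most $k$ is found.

Now start with $X=V(G)$. As long as $G[X]$ is not $(q,k)$-unbreakable, find a set
$F$ of at most $k$ edges and two components of $G[X]-F$ with more than $q$
vertices. One of these components is incident with at most $k$ edges of
$\partial(X)$, so at most $2k$ edges of $G$ leave it. Replace $X$ by its vertex
set. Each step makes $X$ smaller.
\qed
\end{proof}

\section{The Fixed-Parameter Tractable Cases}\label{sec:fpt}

We first give a common formulation of \cdle{} and \cble. An \emph{edit} is a pair
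that is added or deleted. It has two \emph{ends}, one at each of its vertices. The
\emph{sign} of an end is the amount, $+1$ or $-1$, by which the edit alters the
degree (for \cdle) or the balance (for \cble) of that vertex. Given a set of
edits, the \emph{change} at a vertex is the sum of the signs of the ends at that
vertex.

An \emph{annotated instance} consists of a graph or digraph $G$ with non-negative
edge costs, budgets $k_a$ and $k_d$ with $k_a+k_d\leq k$, and
\begin{itemize}
\item a set $\Delta(v)$ of admissible changes for each vertex $v$,
\item a set of \emph{frozen} vertices,
\item a set $Z$ of \emph{special} vertices, and a set of \emph{blocked} pairs of
special vertices.
\end{itemize}
Vertices outside $Z$ are \emph{ordinary}. For every ordinary vertex $v$ we require
that $\Delta(v)$ is smooth and contains~$0$. A \emph{solution} is a pair $(A,D)$
within the budgets such that no edit is blocked or has an end at a frozen vertex,
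the change at each vertex $v$ lies in $\Delta(v)$, and $G+A-D$ is connected. A
solution is \emph{optimal} if $c(D)$ is minimum. We may assume that $k\geq 1$.

Sections~\ref{s-units} and~\ref{s-place} prove the following lemma. In
Section~\ref{s-general} we deduce Theorems~\ref{thm:main} and~\ref{thm:bounded}.

\begin{lemma}\label{l-unbreakable}
There is a computable function $f_0$ such that an annotated instance of size $N$
with a $(q,k)$-unbreakable graph can be solved optimally in time
$f_0(k,q,|Z|)\cdot N^{O(1)}$.
\end{lemma}

\subsection{Taking a Solution Apart}\label{s-units}

Let $G$ be $(q,k)$-unbreakable. In this and the next subsection, \emph{bounded}
means bounded by a computable function of $k$, $q$ and $|Z|$. If $n\leq (k+1)q$,
we use brute force. If $G$ has more than $k+1$ components, there is no solution.
Otherwise, we add to $Z$ all vertices of the components of $G$ with at most $q$
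vertices. This keeps $|Z|$ bounded and does not affect the set of solutions. We
also check whether $(\emptyset,\emptyset)$ is a solution, and from now on we assume
that it is not.

For the analysis, fix an optimal solution $(A,D)$ that has as few edits as
possible. The graph $G-D$ has at most $k+1$ components. Hence exactly one of them
has more than $q$ vertices. We call its vertex set $C$ the \emph{core}, and we let
$Y=V(G)\setminus C$. Then $|Y|\leq kq$, and every edge of $G$ between $Y$ and $C$
belongs to~$D$. Some edit has an end in $C$: this is clear if $Y=\emptyset$, and
otherwise an added edge joins $Y$ to $C$.

An added edge with an end in $Y$ is \emph{loose}. All other edits are
\emph{rigid}. So a rigid edit is a deleted edge or an added edge inside the core.

\medskip\noindent
{\bf Slots.}
We partition the ends at each vertex into \emph{slots}. At an ordinary vertex, we
pair up ends of opposite signs for as long as possible, and each such pair is a
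\emph{neutral} slot. The remaining ends, if there are any, have the same sign and
form the \emph{main} slot. At a special vertex, all ends form a single main slot.
Let $R$ be the multigraph whose vertices are the slots of the ordinary vertices,
and whose edges are the rigid edits between ordinary vertices. Each such edit
joins the two slots that contain its ends.

\begin{lemma}\label{l-tw}
The treewidth of $R$ is at most~$2$.
\end{lemma}

\begin{proof}
Consider a slot of a vertex $v$ that has degree at least~2 in $R$. If it is
neutral, say that it has \emph{type~2}. Otherwise it consists of $j\geq 2$ ends of
the same sign~$\varepsilon$, and both $0$ and $\varepsilon j$ lie in $\Delta(v)$.
Say that it has \emph{type~1} if $\varepsilon(j-1)\in\Delta(v)$, and \emph{type~2}
otherwise. In the latter case $\varepsilon(j-2)\in\Delta(v)$, by smoothness.

Suppose that $R$ has a subgraph $P$ that is either a cycle of slots of type~2, or
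a path between two distinct slots of type~1 whose inner slots have type~2. Undo the
edits of~$P$. Each slot of $P$ of type $i$ loses exactly $i$ ends. Neutral slots
still contribute $0$, and each vertex has at most one main slot, so all changes
remain admissible. The resulting graph is still connected, because restoring a
deleted edge does no harm, and neither does removing an added edge inside $C$,
which is connected in $G-D$. The cost does not increase and there are fewer edits.
This contradicts the choice of $(A,D)$.

It follows that each component of $R$ has at most one slot of type~1, since
otherwise a shortest path between two such slots could serve as $P$. It also
follows that every cycle of $R$ contains a slot of type~1. So each component
becomes a forest after the removal of at most one slot.
\qed
\end{proof}

\noindent
{\bf Units.}
A \emph{cluster} is the vertex set of a component of $G[Y]$. We partition the slots
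into \emph{units}. Every slot of a vertex of $C$ is a unit on its own. If a cluster
contains a special vertex, then all slots in that cluster form one unit. A unit is
\emph{fixed} if it is the slot of a special vertex of $C$ or the unit of such a
cluster.

Now let $K$ be a cluster without special vertices. Consider the multigraph whose
vertices are the slots in $K$ and whose edges are the deleted edges inside $K$. We
call its components \emph{pieces}. A \emph{leg} of a piece is a deleted edge that
goes from one of its slots to $C$. A piece is \emph{anchored} if it has a leg.
Remove the edges of all anchored pieces from $G[K]$, and call the components of the
remaining graph \emph{blocks}. Every unanchored piece lies within one block, and so
does every component of $G-D$ that meets~$K$.

We claim that every block $W$ contains a vertex with a slot in an anchored piece.
The cluster $K$ is not a component of $G$. Indeed, it would otherwise have at most
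$q$ vertices, by unbreakability, and these would be special. Hence some edge of $G$
leaves~$W$. This edge is a leg or an edge of an anchored piece, which proves the
claim.

For each block $W$, choose one such anchored piece $p(W)$. A unit in $K$ consists
of an anchored piece $p$ together with all unanchored pieces in the blocks $W$ with
$p(W)=p$. This completes the definition of the units.

\begin{lemma}\label{l-units}
Let $T$ be the graph on the non-fixed units in which two units are adjacent if a
rigid edit joins them. Then $T$ has treewidth at most~$2$.
\end{lemma}

\begin{proof}
Non-fixed units contain only slots of ordinary vertices. No rigid edit leaves an
unanchored piece. Hence $T$ is obtained from $R$ by deleting the slots of fixed
units and of unanchored pieces, contracting each anchored piece, and removing loops
and parallel edges. The claim follows from Lemma~\ref{l-tw}.
\qed
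\end{proof}

\subsection{Placing the Units}\label{s-place}

Let $U$ consist of $Y$, $Z$ and all vertices at which an edit has an end. This set
has bounded size and contains all neighbours of $Y$. The \emph{pattern} of the
solution records the following, up to renaming the ordinary vertices: the sets $U$
and $Y$, the edges of $G$ incident with $Y$, the sets $A$ and $D$, the slots and
the units. The number of possible patterns is bounded, and the algorithm tries all
of them.

The algorithm also tries colourings $\chi\colon V(G)\to U\cup\{0\}$. For every
$u\in U\cap C$, fix a tree in $G-D$ that has $q+1$ vertices and contains~$u$. Call
$\chi$ \emph{good} if
\begin{itemize}
\item $\chi(u)=u$ for all $u\in U$,
\item all vertices of these trees outside $U$ have colour $0$, and
\item each special vertex $z$ is the only vertex of colour $z$.
\end{itemize}
The first two conditions concern a bounded number of vertices, so they hold for
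some colouring given by Lemma~\ref{l-hash}. The third is then achieved by giving
colour $0$ to every vertex other than $z$ that has colour $z$. We now describe what
the algorithm does for the correct pattern and a good colouring.

An edge of $G$ is \emph{endangered} if the colours of its two vertices form a pair
in $D$. A vertex is \emph{heavy} if, after all endangered edges are removed from
$G$, it lies in a component with more than $q$ vertices. No edge of the chosen
trees is endangered, so every vertex of $U\cap C$ is heavy.

A \emph{copy} of a cluster $K$ is a map $\kappa$ from $K$ and its neighbours to
$V(G)$ such that
\begin{enumerate}[(a)]
\item $\chi(\kappa(x))=x$ for every $x$ in the domain of $\kappa$,
\item for every $x\in K$, the map $\kappa$ sends the edges incident with $x$
bijectively to the edges incident with $\kappa(x)$, preserving directions, and
\item $\kappa(y)$ is heavy for every neighbour $y\in C$ of $K$.
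\end{enumerate}
The identity is a copy. By (a), (b) and the connectivity of $G[K]$, a copy is
determined by the image of any one vertex of $K$. So $K$ has at most $n$ copies,
they can be listed in polynomial time, and distinct copies map $K$ to disjoint
sets. A cluster that contains a special vertex has only the identity copy.

A \emph{placement} assigns a heavy vertex of colour $v$ to each slot of a vertex
$v\in C$, and a copy of $K$ to each unit in a cluster $K$. It gives each slot $s$ a
\emph{position} $\pi(s)$. For a slot in $C$ this is the assigned vertex. For a slot
of $x\in Y$ it is $\kappa(x)$, where $\kappa$ is the copy assigned to its unit.
Note that different slots of one vertex may get different positions. The
\emph{image} of an edit with its ends in slots $s$ and $t$ is the pair
$\pi(s)\pi(t)$. Let $A'$ and $D'$ be the sets of images of the edits in $A$ and in
$D$. The placement is \emph{valid} if the following two conditions hold.
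\begin{enumerate}[(P1)]
\item No position is frozen, and the sum of the signs in each main slot $s$ lies in
$\Delta(\pi(s))$.
\item The image of each rigid edit is an edge of $G$ if the edit is in $D$, and a
non-edge if it is in $A$.
\end{enumerate}
The cost of a valid placement is $c(D')$. The identity placement is valid and has
cost $c(D)$.

\begin{lemma}\label{l-degrees}
For every valid placement, $(A',D')$ satisfies all conditions of a solution, except
possibly connectivity.
\end{lemma}

\begin{proof}
The colours of the image of an edit are the vertices of that edit. Hence images are
not loops, and distinct edits have distinct images. No image is blocked, because an
edit whose image joins two special vertices is equal to its image.

By (P2), $D'$ consists of edges and the images of the rigid additions are
non-edges. Consider a loose edge with vertices $x\in Y$ and $y$. Its image is
incident with $\kappa(x)$ for some copy $\kappa$. If the image were an edge of $G$,
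then by (a) and (b) the loose edge itself would be an edge of $G$, which it is not.
So $A'$ consists of non-edges.

A special vertex has the same change as under $(A,D)$. An ordinary vertex $v'$ can
only be the position of slots of the vertex $\chi(v')$. Neutral slots contribute
$0$. So the change at $v'$ is either $0$ or the sum of the signs in one main slot.
In both cases it lies in $\Delta(v')$. Finally, by (P1) no image has an end at a
frozen vertex.
\qed
\end{proof}

The next lemma shows that connectivity needs no constraint of its own.

\begin{lemma}\label{l-connected}
For every valid placement, $H'=G+A'-D'$ is connected.
\end{lemma}

\begin{proof}
All edges of $D'$ are endangered, and heavy vertices exist. By unbreakability,
$G-D'$ has exactly one component $C'$ with more than $q$ vertices, and $C'$
contains all heavy vertices.

We use the following observation. Let $\kappa$ be a copy of a cluster $K$, and let
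$e$ be an edge of $G$ incident with a vertex $x\in K$. Then
\begin{quote}
$(*)$ the edge $\kappa(e)$ belongs to $D'$ only if $e\in D$ and the unit containing
the end of $e$ at $x$ is assigned $\kappa$.
\end{quote}
Indeed, by its colours, $\kappa(e)$ can only be the image of $e$, and distinct
copies map $x$ to distinct vertices.

Let $X$ be a component of $G-D$ other than the core, and let $\kappa$ be any copy
of the cluster $K$ containing $X$. By $(*)$, the set $\kappa(X)$ is connected in
$G-D'$. We claim that $H'$ contains a path from $\kappa(X)$ to $C'$.

Define the \emph{depth} of a component of $G-D$ as its distance from the core in
the graph obtained from $G+A-D$ by contracting these components. We use induction
on the depth of $X$, for all copies at once. Choose an edge $a\in A$ that joins $X$
to a component $X^-$ of smaller depth. Let $s$ and $t$ be the slots containing its
ends in $X$ and in $X^-$, respectively.

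\medskip
\noindent
{\bf Case 1:} {\em The unit of $s$ is assigned $\kappa$.}\\
The image of $a$ joins $\kappa(X)$ to $\pi(t)$. If $X^-$ is the core, then $\pi(t)$
is heavy and so lies in $C'$. Otherwise $\pi(t)\in\kappa'(X^-)$ for some copy
$\kappa'$, and we apply the induction hypothesis.

\medskip
\noindent
{\bf Case 2:} {\em The unit of $s$ is assigned a copy other than $\kappa$.}\\
Then $K$ has at least two copies, so it contains no special vertex. Let $p$ be the
anchored piece of the unit of $s$. By $(*)$, the copy $\kappa$ sends no edge or leg
of $p$ into $D'$. By (c), it sends each leg of $p$ to an edge incident with a heavy
vertex. Hence $\kappa(x)$ lies in $C'$ for every vertex $x$ that has a slot in~$p$.
If $s$ belongs to $p$, this proves the claim.

Otherwise $s$ belongs to an unanchored piece in the block $W$ that contains $X$,
and $p=p(W)$. Every edge of the block $W$ is either not in $D$ or an edge of an
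unanchored piece in $W$. All these pieces belong to the unit of $s$. So, by $(*)$,
the set $\kappa(W)$ is connected in $G-D'$. As $W$ contains a vertex with a slot in
$p$, we find that $\kappa(X)\subseteq\kappa(W)$ lies in $C'$. This proves the claim.

\medskip
\noindent
Finally, let $Q\neq C'$ be a component of $G-D'$. It has at most $q$ vertices, and
none of them is heavy. If $Q$ is a component of $G$, then it is disjoint from $C$.
So it is a cluster, and the claim applies to its identity copy. Otherwise an edge
of $D'$ leaves $Q$, so $Q$ contains the position of a slot. This position is not
heavy, and therefore equals $\kappa(x)$ for some $x\in Y$ and some copy $\kappa$.
The claim applies again. In both cases $H'$ contains a path from $Q$ to~$C'$.
\qed
\end{proof}

\noindent
\emph{Proof of Lemma~\ref{l-unbreakable}.}
For every pattern and colouring, take one variable for each unit. Its domain is the
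set of at most $n$ vertices or copies that the unit may be assigned. Conditions
(P1) and (P2) and the cost $c(D')$ are given by terms that involve one or two
variables. A fixed unit has at most one possible value, which we substitute. The
remaining constraint graph is the graph $T$ of Lemma~\ref{l-units}, and we discard
the pattern if its treewidth exceeds~2. Otherwise we find a cheapest valid
placement by Lemma~\ref{l-csp} and check directly whether it gives a solution. We
return the cheapest solution found, if any.

For the correct pattern and a good colouring, Lemma~\ref{l-units} shows that the
pattern is not discarded. The placement found costs at most $c(D)$, and it gives a
solution by Lemmas~\ref{l-degrees} and~\ref{l-connected}. The number of patterns is
bounded, and the colourings are supplied by Lemma~\ref{l-hash}, which gives the
stated running time.
\qed

\subsection{General Graphs}\label{s-general}

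We now repeatedly solve an unbreakable part of the graph for every possible
behaviour of the rest, and then shrink that part.

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:main}.}
Let $\Delta(v)$ be the list $L(v)$ shifted by minus the degree or balance of $v$ in
$G$. If more than $2k$ vertices have $0\notin\Delta(v)$, there is no solution.
Otherwise let $Z$ consist of these vertices and the $r$ vertices with non-smooth
lists. This gives an annotated instance with $|Z|\leq 2k+r$ and without blocked
pairs. Our reduction step will preserve both properties. Set
\[
\gamma=(k+1)^3\,2^{9k^2}(2k+1)^{3k},\qquad
\mu=2k\gamma+2k+|Z|,\qquad q=\mu+2^{\mu+1}.
\]
If $n\leq q$, we use brute force. Otherwise let $X$ be the set given by
Lemma~\ref{l-find}.

\medskip\noindent
{\bf Contexts.}
A \emph{context} is an annotated instance built as follows. Take $G[X]$, the edges
of $\partial(X)$, and the at most $2k$ vertices outside $X$ that are incident with
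these edges. Add at most $k$ new vertices, which are not frozen. Let $O$ be the set
of all vertices of the context outside $X$, so $|O|\leq 3k$. Choose an arbitrary
graph (or digraph) on $O$, block all pairs within $O$, and give each $o\in O$ a
single admissible change between $-k$ and $k$. The special vertices are those of
$(Z\cap X)\cup O$. Choose budgets that are at most $k_a$ and $k_d$, respectively.
All other data are inherited. There are at most $\gamma$ contexts.

The graph of a context is $(2kq+3k,k)$-unbreakable. To see this, delete a set $F$
of at most $k$ edges, and consider a component that does not contain a component of
$G[X]-F$ with more than $q$ vertices. It is either a single component of $G[X]-F$,
or it consists of vertices of $O$ and at most $2k$ components of $G[X]-F$. So it
has at most $2kq+3k$ vertices.

We solve every context by Lemma~\ref{l-unbreakable}. For each context that has a
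solution, we mark the vertices of $X$ at which the computed optimal solution has an
end. We also mark $Z\cap X$ and the vertices of $X$ that are incident with
$\partial(X)$. The set $M$ of marked vertices has size at most $\mu$.

\medskip\noindent
{\bf Unmarked vertices can be frozen.}
Let $(A,D)$ be an optimal solution and $H=G+A-D$. Call an edit \emph{inner} if it
has an end in $X$. Consider the following context. Its new vertices stand for those
vertices outside $X$ that are incident with an inner edit but not with
$\partial(X)$. Two vertices of $O$ are adjacent if they lie in the same component
of $H-X$. The admissible change at $o\in O$ is the change caused by the inner
edits. The budgets are the numbers of inner additions and inner deletions.

Every edge of $H$ that leaves $X$ ends in $O$, and every component of $H-X$ meets
$O$. Hence the inner edits form a solution of this context. Replace them by the
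optimal solution that we computed for it. All new edits have an end in $X$, so they
are distinct from the edits that we keep. The budgets are respected and the cost
does not increase. The changes in $X$ are admissible, and those outside $X$ are as
before. The graph $H-X$ is unaltered, and the graph on $O$ represents its
components, so the result is connected. We have found an optimal solution that has
no end in $X\setminus M$. We may therefore freeze $X\setminus M$.

\medskip\noindent
{\bf Shrinking.}
Each component of $G[X\setminus M]$ consists of frozen ordinary vertices and has
all its neighbours in $M$. Replace it by a single frozen ordinary vertex that has
the same neighbours and $\Delta=\{0\}$; in a digraph, direct the new edges
arbitrarily. Among new vertices with the same neighbourhood, keep at most two.
Edges at frozen vertices cannot be edited, and the sets $\Delta(v)$ refer to
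changes and not to degrees. So these operations preserve the solutions and their
costs.

We have replaced $X$, which has more than $q$ vertices, by at most
$\mu+2^{\mu+1}=q$ vertices. After at most $n$ such steps, brute force applies. Each
step takes time $f(k+r)\cdot N^{O(1)}$ for a computable function $f$.
\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:bounded}.}
We may assume that $G$ has maximum degree at most $d+k$, as otherwise there is no
solution. We repeat the proof above, but let $Z$ consist only of the vertices with
$0\notin\Delta(v)$. Instead of smoothness, we require that every ordinary vertex
that is not frozen has degree at most $d+k$. Contexts and shrinking preserve this
property. Smoothness was used only to bound the treewidth of $T$, so we only need
another way to find a cheapest placement.

Let all ends at a vertex form a single main slot. Require in addition that a good
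colouring gives colour $0$ to every vertex outside $U$ that is adjacent to an
ordinary vertex incident with an edit. The number of such vertices is bounded in
terms of $k$ and $d$. For a rigid addition $vw$ with $v$ ordinary, replace (P2) by
the condition that the position of the slot of $v$ has no neighbour of colour $w$.
This condition implies (P2), and the identity placement satisfies it. So
Lemmas~\ref{l-degrees} and~\ref{l-connected} still apply.

Now all constraints between two non-fixed units come from deleted edges. Once one
such unit has a value, an adjacent unit has at most $d+k$ possible values. There
are at most $2k$ units, so each component of the constraint graph has at most
$n(d+k)^{2k}$ satisfying assignments. We enumerate these for each component
separately.
\qed

\section{The \W-Hard Cases}\label{sec:hard}

Both of our reductions start from {\sc Multicoloured Clique}. The input is a graph
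$F$ whose vertex set is partitioned into independent sets $V_1,\ldots,V_h$, where
$h\geq 3$, and the question is whether $F$ has a clique of size $h$. This problem
is \W-hard when parameterized by~$h$~\cite{FellowsHRV09}.

In both reductions, a \emph{tether} between two vertices is a path of length~2
through a new vertex. In a digraph it is a directed path. We will make sure that
the middle vertex of a tether cannot gain an edge and cannot lose exactly one edge.
It cannot lose both edges either, as it would become isolated. So tethers are never
edited.

\subsection{Lists That Are Not Smooth}

The reduction below encodes a clique by parity conditions, in the manner of the
known hardness proofs for {\sc Odd Set} (see~\cite{DowneyFVW99} for this problem).

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a family of sets of integers.
\begin{enumerate}[(i)]
\item Suppose that $\Gamma$ contains the set of even numbers and the set of odd
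numbers. Then \cdle{} with lists from $\Gamma$ is fixed-parameter tractable if the
positive members of every $L\in\Gamma$ form a smooth set, and \W-hard otherwise.
\item Suppose that $\Gamma$ contains all one-element sets. Then \cble{} with lists
from $\Gamma$ is fixed-parameter tractable if every $L\in\Gamma$ is smooth, and
\W-hard otherwise.
\end{enumerate}
The hardness results hold even if $k_a=0$ and all costs are~$0$.
\end{theorem}

\begin{proof}
All degrees in a connected graph with at least two vertices are positive. So the
tractable cases follow from Theorem~\ref{thm:main}. Otherwise, some $L\in\Gamma$
has consecutive members $a$ and $a+g$ with $g\geq 3$, where $a\geq 1$ in case~(i).

Create \emph{selectors} $s_i$ for $1\leq i\leq h$ and $s_{ij}$ for
$1\leq i<j\leq h$. Create a vertex $(v,j)$ for each $v\in V_i$ and $j\neq i$, and
further vertices $z_1,\ldots,z_g$ and~$\rho$. For a vertex $v\in V_i$, and for an
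edge $uv$ of $F$ with $u\in V_i$, $v\in V_j$ and $i<j$, let
\[
P_v=\{s_i\}\cup\{(v,j)\mid j\neq i\},\qquad P_{uv}=\{s_{ij},(u,j),(v,i)\}.
\]
For each vertex or edge $x$ of $F$ we build a \emph{gadget}. Start with a path on
$2h$ new vertices, called \emph{junctions}. Join the members of $P_x$, one each, to
the first $|P_x|$ odd-numbered junctions if $x$ is a vertex, and to the first
$|P_x|$ even-numbered junctions if $x$ is an edge. If a junction now has $t\leq 3$
edges, join it to $z_1,\ldots,z_{g-t}$. These are the edges of the gadget, and
every junction is incident with exactly $g$ of them. In case~(ii), direct them out
of the odd-numbered junctions and into the even-numbered ones.

Join every vertex other than $\rho$ to $\rho$ by at least one tether. In case~(i),
give each junction exactly $a$ tethers, so that its degree is $a+g$. In case~(ii),
use tethers of both directions so that odd-numbered junctions have balance $a+g$
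and even-numbered junctions have balance $a$. All junctions get the list $L$.

Every other vertex gets a list that prescribes its change, modulo~2 in case~(i) and
exactly in case~(ii). For a selector, this is the change caused by deleting one of
its gadget edges. For $z_m$, it is the change caused by deleting the edges of $h$
vertex gadgets and $\binom{h}{2}$ edge gadgets; it does not depend on which gadgets
are taken. For all remaining vertices it is~$0$. Let $k_a=0$, and let $k_d$ be the
total number of edges in $h$ vertex gadgets and $\binom{h}{2}$ edge gadgets. This
number depends only on $h$ and the constant~$g$.

Suppose that $F$ has a clique of size $h$. Delete the edges of the gadgets of its
vertices and edges. Each junction then has degree or balance $a$ or $a+g$. Each
selector loses one edge. Each vertex $(v,j)$ loses no edge or two edges, and in
case~(ii) these are an incoming and an outgoing arc. So all lists are respected,
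and the tethers keep the graph connected.

Conversely, consider a solution. It does not edit any tether. As $L$ has no member
strictly between $a$ and $a+g$, each junction loses all of its gadget edges or none
of them. So each gadget is deleted entirely or not at all. Every selector must lose
an edge, and every gadget meets exactly one selector. By the choice of $k_d$,
exactly one gadget is deleted for each selector. Let $v_i\in V_i$ be the vertex
whose gadget is deleted for $s_i$. For $j\neq i$, the vertex $(v_i,j)$ loses an
edge of this gadget, so it must lose a second edge. That edge belongs to the gadget
deleted for the selector of the pair $\{i,j\}$. This gadget therefore corresponds
to an edge of $F$ incident with $v_i$, and by symmetry also with $v_j$. Hence
$v_1,\ldots,v_h$ form a clique.
\qed
\end{proof}

\subsection{Restricted Additions}

In {\sc Restricted Eulerian Editing} we are given a graph $G$, a set $B$ of its
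non-edges and an integer $k$. We must decide whether $G$ can be made Eulerian by at
most $k$ edge deletions and additions, where only pairs in $B$ may be added. If $B$
contains all non-edges, the problem is polynomial-time solvable~\cite{DGHP16}. If
$B$ is empty, it is fixed-parameter tractable~\cite{CyganMPPS14}. Fomin et
al.~\cite{FominGPS19} showed that costs make editing to a connected graph with
prescribed degrees \W-hard. We show that parity constraints already suffice.

\begin{theorem}\label{thm:restricted}
{\sc Restricted Eulerian Editing} is \W-hard when parameterized by~$k$.
\end{theorem}

\begin{proof}
Create a vertex $\rho$, and \emph{terminals} $s_i,t_i$ for $1\leq i\leq h$ and
$s_{ij},t_{ij}$ for $1\leq i<j\leq h$. For each $v\in V_i$, add a path $Q_v$ of
length $h$ from $s_i$ to $t_i$ whose inner vertices are new vertices $x_{v,j}$,
$j\neq i$. Join each $x_{v,j}$ by two tethers to a new vertex $y_{v,j}$. Join each
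terminal to $\rho$ by one or two tethers, so that its degree is odd. The number of
terminals is even, so $\rho$ has even degree, and the terminals are exactly the
vertices of odd degree.

For $i<j$, let $B_{ij}$ consist of the pairs $s_{ij}y_{u,j}$ for $u\in V_i$, the
pairs $y_{v,i}t_{ij}$ for $v\in V_j$, and the pairs $y_{u,j}y_{v,i}$ for the edges
$uv$ of $F$ with $u\in V_i$ and $v\in V_j$. Let $B$ be the union of the sets
$B_{ij}$, and let $k=h^2+3\binom{h}{2}$.

If $v_1,\ldots,v_h$ form a clique, with $v_i\in V_i$, then delete the edges of the
paths $Q_{v_i}$ and add the paths $s_{ij}\,y_{v_i,j}\,y_{v_j,i}\,t_{ij}$. This
takes $k$ edits and gives an Eulerian graph.

Conversely, consider a solution. Tethers are not edited, so only edges of the paths
$Q_v$ are deleted. No vertex of these paths is incident with a pair of~$B$. By
parity, the solution deletes all edges of some path $Q_{v_i}$ with $v_i\in V_i$,
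for every~$i$. The sets $B_{ij}$ are pairwise vertex-disjoint. So, again by parity,
the solution adds a path in $B_{ij}$ from $s_{ij}$ to $t_{ij}$, for every $i<j$.
Such a path has length at least~3. By the choice of $k$, these paths have length
exactly~3 and there are no other edits. The deletions separate $x_{v_i,j}$,
$y_{v_i,j}$ and their two tethers from the rest of the graph. Hence $y_{v_i,j}$ is
incident with an added edge for all $j\neq i$. The path added in $B_{ij}$ therefore
passes through $y_{v_i,j}$ and $y_{v_j,i}$, which shows that $v_iv_j$ is an edge
of~$F$.
\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that editing to a connected graph or digraph is fixed-parameter
tractable for all smooth lists. This settles the interval case
from~\cite{CrespelleDFG23}. For families of lists that contain those studied
in~\cite{DGHP16}, we obtained a complete parameterized dichotomy.

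The hardness side of this dichotomy applies to deletion and to editing with
separate budgets. It does not classify non-smooth lists for editing with a common
budget, where additions cannot be switched off. We also do not know whether
Theorem~\ref{thm:main} holds with $f(k)=2^{O(k)}$, as it does in the special cases
of~\cite{FominGPS19,GoyalMPPS18}, or whether it extends to higher connectivity.

Finally, our method needs the number of edits to be small. It does not resolve the
long-standing question about weighted Eulerian extension, that is, the {\sc Rural
Postman} problem, parameterized by the number of components. Gutin, Wahlstr\"om and
Yeo~\cite{GutinWY17} gave a randomized fixed-parameter algorithm for polynomially
bounded weights. To our knowledge, the case of arbitrary weights remains open.

\end{document}
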